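\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\f{\varphi}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\bK{{\mathbf K}}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}

\begin{document}

\title{Projective and non-projective Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct twisted extensions of Hilbert $C^*$-modules and use them to
solve a problem of Frank and Paulsen: all Hilbert $C^*$-modules over $\A$
are projective with respect to bounded module maps if and only if $\A$ is a
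$C^*$-algebra of compact operators. Over any other $\A$ the standard module
of rank $\aleph_1$ is not even a quotient of a projective one. On the other
hand, countably generated modules are projective over every $C^*$-algebra.
Over a separable algebra, we determine all projective modules among the
modules with frames and among the submodules of standard modules.
\end{abstract}

\maketitle

\section*{Introduction}

A bounded surjection between Hilbert spaces always has a bounded right
inverse. In homological language, every Hilbert space is projective.

The same is true for Hilbert $C^*$-modules as long as only adjointable maps
are admitted \cite{FP,BL}. For arbitrary bounded module maps the usual
argument breaks down, because the kernel need not have an orthogonal
complement.

M.~Frank and V.~Paulsen \cite{FP} studied this situation in 2006 and proved
that all Hilbert modules over a $C^*$-algebra of compact operators are
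projective. They asked whether any other algebra has this property, and
left open even the existence of a single non-projective Hilbert
$C^*$-module. They also asked whether the kernel of a bounded module map
with complemented range, for instance of a surjection, must be a topological
direct summand \cite[Problem 1.4]{FP}.

The strongest subsequent result known to us is due to L.~Brown and H.~Lin
\cite{BL}: countably generated modules over a separable $C^*$-algebra are
projective. They left open whether a non-unital non-separable algebra is
projective over itself \cite[Remark 2.10]{BL}, and they single out the
description of projective modules as a long-standing difficulty.

Very recently M.~Asadi and Z.~Hassanpour-Yakhdani \cite{AH}, extending work
of H.~Li \cite{Li}, proved that all Hilbert $\A$-modules have frames only
when $\A$ is an algebra of compact operators. Their obstruction is of a
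different nature from ours: for unital $\A$, our basic non-projective module
has an orthonormal basis.

We answer the above questions. Over every $\A$ which is not an algebra of
compact operators there is an exact sequence of Hilbert modules
$$
0\to \ell_2(\A)\to \E\to \ell_2(\omega_1,\A)\to 0
$$
that does not split even as a sequence of Banach spaces
(Theorem \ref{teo:standard}). Moreover, $\ell_2(\omega_1,\A)$ is not a
quotient of any projective module (Theorem \ref{teo:main}). Separability can
be removed from the Brown--Lin theorem (Theorem \ref{teo:countable}), but
$C_0[0,\omega_1)$ is not projective over itself (Example \ref{ex:ordinal}).
Finally, for several large classes of modules we prove a converse of the
Brown--Lin theorem: a projective module is countably generated, up to an
orthogonal summand living over the largest ideal of compact operators
(Theorem \ref{teo:class}). No additional set-theoretic axioms are used.

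Our starting point is the idea behind E.~Troitsky's compactness criterion
\cite{Tr}. One pairs a Bessel-type system with a sequence of states, so that
a ``hump'' gliding to infinity in the module becomes visible to countably
many scalar functionals. In \cite{Tr} one such sequence of humps contradicts
total boundedness. We place uncountably many of them inside one copy of the
dual of $\ell_2(\A)$ and contradict separability instead. Countability
arguments with states also occur in \cite{Li,AH}. The construction is
modelled on the twisted sums of $c_0$ built from almost disjoint families
\cite{JL,CT}. The additional difficulty here is to obtain an $\A$-valued
inner product, and we overcome it with the coherent injections familiar from
Aronszajn trees. Lemma \ref{lem:coding} elaborates a folklore trick from
uniformization theory, in which each point of a sequence is coloured by the
next one.

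\medskip
Section \ref{sec:prelim} collects facts about states, modules and countable
ordinals. In Section \ref{sec:def} we define the twisted extensions, state
the theorems and prove the positive results. Section \ref{sec:standard}
treats the standard module, for which the argument is short.
Section \ref{sec:general} contains the remaining proofs, followed by the two
lemmas on which they rest.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\A$ is a $C^*$-algebra and $\N=\{1,2,\dots\}$. We call $\A$
\emph{separably representable} if it has a faithful representation on a
separable Hilbert space. Separable algebras and von Neumann algebras with
separable predual are examples. Recall that $|\f(a)|^2\le\f(a^*a)$ for each
state $\f$. The first assertion below is contained in
\cite[Lemma 1.2]{Tr}.

\begin{lem}\label{lem:states}
For each non-zero $b\in\A$ there is a state $\f$ with $|\f(b)|>\|b\|/3$. If
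$\A\ne0$ is separably representable, then $\f$ can be taken from a countable
set independent of $b$, and $\A$ has a faithful state.
\end{lem}

\begin{proof}
Represent $\A$ faithfully and non-degenerately. The numerical radius of $b$
is at least $\|b\|/2$, so a vector state will do, and the vector can be taken
from any dense subset of the unit sphere. If $\f_1,\f_2,\dots$ correspond to
a countable dense subset, then $\sum_k2^{-k}\f_k$ is faithful.
\end{proof}

We say that $\A$ is of \emph{compact type} if it is a $C^*$-algebra of
compact operators, that is, a $c_0$-direct sum of algebras $\bK(H_i)$.
Denote by $\J$ the closed ideal of $\A$ generated by the projections $p$
with $p\A p=\C p$. It is the largest ideal of compact type, so $\A$ is of
compact type exactly when $\A=\J$.

\begin{lem}\label{lem:humps}
If $a\in\A\setminus\J$, then there are $\e>0$ and pairwise orthogonal
positive contractions $g_1,g_2,\dots\in\A$ such that $\|g_na\|\ge\e$ for
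all $n$.
\end{lem}

\begin{proof}
Let $B_\e$ be the hereditary subalgebra generated by $(aa^*-\e^2)_+$. A
finite-dimensional hereditary subalgebra lies in $\J$. If all $B_\e$ were
finite-dimensional, we would get $aa^*\in\J$ and hence $a\in\J$. So some
$B_\e$ is infinite-dimensional, and therefore contains pairwise orthogonal
positive elements $g_n$ of norm one \cite[Exercise 4.6.13]{KR}. The spectral
projection of $aa^*$ for $(\e^2,\infty)$ acts as a unit on $B_\e$. Hence
$g_naa^*g_n\ge\e^2g_n^2$.
\end{proof}

Our references for Hilbert $C^*$-modules are \cite{Lance,RW}. Modules are
right modules, and inner products are linear in the second variable. An
\emph{operator} is a bounded module map, not necessarily adjointable. By
\cite[Theorem 2.8]{Pas}, every operator $T$ satisfies
\begin{equation}\label{eq:paschke}
\<Tx,Tx\>\le\|T\|^2\<x,x\>.
\end{equation}
For a set $S$, the \emph{standard module} $\ell_2(S,\A)$ consists of the
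families $(w_s)_{s\in S}$ in $\A$ for which $\sum_sw_s^*w_s$ converges in
norm. We put $\ell_2(\A)=\ell_2(\N,\A)$. By the Cohen factorization theorem,
$\M\J=\{xj: x\in\M,\ j\in\J\}$ is a closed submodule of a Hilbert module
$\M$, and it equals $\{x:\<x,x\>\in\J\}$.

\begin{dfn}
A Hilbert $\A$-module $\M$ is \emph{projective} if, for each surjective
operator $q:\cN\to\cN_1$ between Hilbert $\A$-modules and each operator
$\rho:\M\to\cN_1$, there is an operator $t:\M\to\cN$ with $qt=\rho$. A
surjective operator \emph{splits} if it has a right inverse which is an
operator.
\end{dfn}

\begin{lem}\label{lem:pullback}
A module $\M$ is projective if and only if every surjective operator from a
Hilbert module onto $\M$ splits. In this case the lifting property above
holds for every Banach $\A$-module $\cN_1$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, and for the last assertion, observe that
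$\{(x,y)\in\M\oplus\cN:\rho(x)=q(y)\}$ is a Hilbert module projecting onto
$\M$. A right inverse of this projection has the form $x\mapsto(x,t(x))$
with $qt=\rho$.
\end{proof}

We will use two known theorems.

\begin{teo}[Magajna \cite{Mag}]\label{teo:magajna}
Over an algebra of compact type, every closed submodule of a Hilbert module
is an orthogonal direct summand.
\end{teo}

\begin{teo}[Brown and Lin {\cite[Section 5]{BL}}]\label{teo:BL}
Every countably generated Hilbert module over a separable $C^*$-algebra is
projective.
\end{teo}

For a representation $\pi$ of $\A$ on $H_\pi$, let $\M_\pi$ be the Hilbert
space $\M\otimes_\pi H_\pi$. Each $x\in\M$ defines a bounded map
$\hat x:H_\pi\to\M_\pi$, $\xi\mapsto x\otimes\xi$, and
$\hat x^*\hat y=\pi(\<x,y\>)$. For a closed submodule $\cL\subset\M$ we
regard $\cL_\pi$ as a subspace of $\M_\pi$.

\begin{lem}\label{lem:irred}
If $\cL_\pi=\M_\pi$ for all irreducible $\pi$, then $\cL=\M$.
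\end{lem}

\begin{proof}
Suppose that $\cL\ne\M$. The operators $\theta_{x,y}=x\<y,\cdot\>$ with
$x,y\in\cL$ generate a proper hereditary subalgebra of the algebra $\bK(\M)$
of $\A$-compact operators. Some pure state of $\bK(\M)$ vanishes on it
\cite[Section 5.3]{Murphy}. By the Rieffel correspondence
\cite[Section 3.3]{RW}, this state is given by a unit vector $\eta\in\M_\pi$
for an irreducible $\pi$. For $x\in\cL$ we get
$\|\hat x^*\eta\|^2=\<\eta,(\theta_{x,x}\otimes1)\eta\>=0$. Thus
$\eta\perp\cL_\pi$.
\end{proof}

Let $\omega_1$ be the set of countable ordinals. Put $I=\omega_1\times\N$
and $I_\b=\{(\a,n)\in I:\a<\b\}$.

\begin{lem}\label{lem:coherent}
There are injections $e_\b:I_\b\to\N$, $\b<\omega_1$, such that for
$\b<\g$ the maps $e_\b$ and $e_\g|_{I_\b}$ differ at only finitely many
points.
\end{lem}

\begin{proof}
The classical construction of an Aronszajn tree gives injections
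$s_\b:\b\to\N$ with the same coherence property
\cite[Chapter II, proof of Theorem 5.9]{Kunen}. Put
$e_\b(\a,n)=s_{\omega\b}(\omega\a+n)$.
\end{proof}

We fix such a family $(e_\b)$ for the rest of the paper.

\section{Definitions and formulation of the main theorems}\label{sec:def}

The next notion is obtained from the admissible systems of \cite{Tr}, in the
version for functionals \cite{FT}, by dropping norm convergence and allowing
arbitrary index sets.

\begin{dfn}
A family of operators $t_i:\M\to\A$ is a \emph{Bessel system} if
$$
\sum_{i\in F}t_i(x)^*t_i(x)\le\<x,x\>
$$
for all $x\in\M$ and all finite sets $F$ of indices. It is \emph{countably
supported} if the \emph{support} $\{i:t_i(x)\ne0\}$ of each $x$ is at most
countable.
\end{dfn}

The system is countably supported if all the series
$\sum_it_i(x)^*t_i(x)$ converge in norm. It is also countably supported if
$\A$ has a faithful state $\f$, because $\sum_i\f(t_i(x)^*t_i(x))<\infty$.

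A family $\{z_i\}\subset\M$ is a \emph{frame} \cite{FL,Li} if there are
constants $c,c'>0$ such that
$$
c\<x,x\>\le\sum_i\<x,z_i\>\<z_i,x\>\le c'\<x,x\>,\qquad x\in\M,
$$
where the sum converges ultraweakly in $\A^{**}$. For example, every
orthogonal direct summand of a standard module over a unital algebra has a
frame.

Denote by $W(S)$ the set of families $w=(w_s)_{s\in S}$ in $\A$ for which
the finite partial sums of $\sum_sw_s^*w_s$ are bounded. For $w,u\in W(S)$
the series $\<w,u\>=\sum_sw_s^*u_s$ converges ultraweakly in $\A^{**}$.
With the norm $\|\<w,w\>\|^{1/2}$, the space $W(S)$ is a Banach $\A$-module
containing $\ell_2(S,\A)$ as a closed submodule. By the Cauchy--Schwarz
inequality, if one of $w,u$ lies in $\ell_2(S,\A)$, then the series
converges in norm and $\<w,u\>\in\A$.

Now we construct the extensions. Let $\Theta=(t_i)_{i\in I}$ be a countably
supported Bessel system on $\M$, indexed by $I=\omega_1\times\N$. We write
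$\Theta x=(t_i(x))_i\in W(I)$. Let $\kappa:I\to\Sigma$ be any map into an at
most countable set; we call it a \emph{code}. Put $S=\Sigma\times\N$.

The support of any $x\in\M$ lies in $I_\b$ for some $\b<\omega_1$. For such
$\b$, define $V_\b x\in W(S)$ as the family which has the entry
$$
t_i(x)\quad\text{at the place}\quad(\kappa(i),e_\b(i)),\qquad i\in I_\b,
$$
and zeros at all other places. These places are distinct, since $e_\b$ is
injective. Hence, if the supports of $x$ and $y$ lie in $I_\b$,
\begin{equation}\label{eq:isom}
\<V_\b x,V_\b y\>=\<\Theta x,\Theta y\>.
\end{equation}
By Lemma \ref{lem:coherent}, a change of $\b$ alters only finitely many
entries of $V_\b x$. So the condition in the next definition does not depend
on the choice of $\b$.

\begin{dfn}
The \emph{twisted extension} $\E=\E(\Theta,\kappa)$ of $\M$ is the module
$$
\E=\{(x,w)\in\M\times W(S):\ w-V_\b x\in\ell_2(S,\A)\}
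$$
with the form
$$
\<(x,w),(y,u)\>=2\<x,y\>-\<\Theta x,\Theta y\>+\<w,u\>.
$$
We put $Q(x,w)=x$.
\end{dfn}

\begin{lem}\label{lem:twisted}
The module $\E$ is a Hilbert $\A$-module, and $Q:\E\to\M$ is a surjective
operator whose kernel is isomorphic to $\ell_2(\A)$ as a Hilbert module.
\end{lem}

\begin{proof}
Given two elements of $\E$, choose one $\b$ for both and write
$w=V_\b x+w_0$ and $u=V_\b y+u_0$, with $w_0,u_0\in\ell_2(S,\A)$. By
(\ref{eq:isom}),
$$
\<(x,w),(y,u)\>=2\<x,y\>+\<V_\b x,u_0\>+\<w_0,V_\b y\>+\<w_0,u_0\>\in\A.
$$
The form is clearly Hermitian and $\A$-linear in the second variable. The
Bessel inequality gives
\begin{equation}\label{eq:equiv}
\<x,x\>+\<w,w\>\le\<(x,w),(x,w)\>\le2\<x,x\>+\<w,w\>.
\end{equation}
Thus the form is positive definite, and its norm is equivalent to the norm
inherited from $\M\times W(S)$.

For completeness it remains to see that $\E$ is closed in $\M\times W(S)$.
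Let $(x_k,w_k)\in\E$ converge to $(x,w)$. One $I_\b$ contains the supports
of all $x_k$, and hence that of $x$. By (\ref{eq:isom}) we have
$\|V_\b(x-x_k)\|\le\|x-x_k\|$. So
$w-V_\b x=\lim_k(w_k-V_\b x_k)\in\ell_2(S,\A)$.

Finally, $\|Q\|\le1$ and $Q(x,V_\b x)=x$. The kernel of $Q$ is
$\{0\}\times\ell_2(S,\A)$ with its usual inner product, and $S$ is countably
infinite.
\end{proof}

A bounded linear right inverse of $Q$ has the form
$x\mapsto(x,(\tau_s(x))_{s\in S})$, with bounded linear maps
$\tau_s:\M\to\A$. The entries of an element of $\ell_2(S,\A)$ tend to zero.
Therefore, for each $x\in\M$ and each $\delta>0$,
\begin{equation}\label{eq:test}
\|\tau_s(x)-(V_\b x)_s\|<\delta\quad\text{for all but finitely many }s\in S.
\end{equation}
As in \cite{Tr}, we will test this condition by applying the $n$-th state of
a sequence to the $n$-th hump.

We can now state the results.

\begin{teo}[Main Theorem]\label{teo:main}
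For a $C^*$-algebra $\A$ the following are equivalent:
\begin{enumerate}[\rm 1)]
\item $\A$ is of compact type;
\item every Hilbert $\A$-module is projective;
\item the kernel of every surjective operator between Hilbert $\A$-modules
is a topological direct summand;
\item $\ell_2(\omega_1,\A)$ is projective;
\item some projective Hilbert $\A$-module admits a surjective operator onto
$\ell_2(\omega_1,\A)$.
\end{enumerate}
\end{teo}

The implications 1)$\Rightarrow$2)$\Leftrightarrow$3) are due to Frank and
Paulsen \cite{FP}.

\begin{teo}\label{teo:class}
Let $\M$ be a Hilbert $\A$-module, and suppose that one of the following
holds:
\begin{enumerate}[\rm (a)]
\item $\A$ is separably representable and $\M$ has a frame;
\item $\A$ is separable and $\M$ is a closed submodule of a standard module
of arbitrary rank;
\item $\A$ is separable and liminal, with countable spectrum.
\end{enumerate}
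Then $\M$ is projective if and only if $\M=\M_0\oplus\M_1$, where $\M_0$ is
countably generated and $\M_1=\M_1\J$.
\end{teo}

For example, let $\A$ be an infinite-dimensional simple separable unital
algebra, or a $\mathrm{II}_1$ factor with separable predual. Then $\J=0$, so
a module with a frame is projective exactly when it is countably generated.
Over the algebra of convergent sequences, an arbitrary Hilbert module is
projective exactly when its fibre at infinity is separable. We do not know
whether the conclusion of Theorem \ref{teo:class} holds for all modules over
all separable algebras.

The ``if'' part needs none of the assumptions (a)--(c), as we now show.

\begin{teo}\label{teo:countable}
Over an arbitrary $C^*$-algebra $\A$, a Hilbert module $\M$ is projective in
each of the following cases:
\begin{enumerate}[\rm 1)]
\item $\M$ is countably generated;
\item $\M=\M\J$.
\end{enumerate}
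In particular, a $\sigma$-unital algebra is projective over itself.
\end{teo}

\begin{proof}
By Lemma \ref{lem:pullback}, we have to split a surjective operator
$q:\cN\to\M$.

1) We reduce the statement to Theorem \ref{teo:BL}. The open mapping theorem
gives a constant $C$ and a possibly non-linear map $r:\M\to\cN$ with
$q(r(x))=x$ and $\|r(x)\|\le C\|x\|$. Starting from a countable set of
generators of $\M$, we obtain by induction countable
$\mathbb Q(i)$-subspaces $\A_*\subset\A$, $\M_*\subset\M$ and
$\cN_*\subset\cN$ which contain these generators and are jointly closed
under the involution, the multiplication, the module actions, the inner
products, $q$ and $r$.

Their closures are a separable $C^*$-algebra $\A_0$ and separable Hilbert
$\A_0$-modules $\M_0$ and $\cN_0$. Each element of $\M_0$ is the sum of an
absolutely convergent series with terms in $\M_*$. Applying $r$ to the
terms, we see that $q(\cN_0)=\M_0$. By Theorem \ref{teo:BL}, there is a
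bounded $\A_0$-module map $\sigma_0:\M_0\to\cN_0$ with
$q\sigma_0=\mathrm{id}$.

Take $x_1,\dots,x_n\in\M_0$ and put
$c_{ij}=\|\sigma_0\|^2\<x_i,x_j\>-\<\sigma_0x_i,\sigma_0x_j\>$. By
(\ref{eq:paschke}), $\sum_{i,j}b_i^*c_{ij}b_j\ge0$ for all $b_i\in\A_0$.
Hence the matrix $(c_{ij})$ is positive in $M_n(\A_0)$
\cite[Proposition 6.1]{Pas}, and so in $M_n(\A)$. It follows that
$$
\Big\|\sum_i\sigma_0(x_i)a_i\Big\|\le
\|\sigma_0\|\,\Big\|\sum_ix_ia_i\Big\|,\qquad a_i\in\A.
$$
Thus $\sum_ix_ia_i\mapsto\sum_i\sigma_0(x_i)a_i$ is well defined and bounded
on a dense submodule of $\M$. Its continuous extension splits $q$.

2) We have $q(\cN\J)=\M\J=\M$. By Theorem \ref{teo:magajna}, the kernel of
$q|_{\cN\J}$ has an orthogonal complement in the Hilbert $\J$-module
$\cN\J$. Inverting $q$ on this complement gives a bounded $\J$-linear right
inverse $\sigma$. It is $\A$-linear, because
$\sigma(xja)=\sigma(x)ja=\sigma(xj)a$ for $j\in\J$ and $a\in\A$.
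\end{proof}

\section{The case $\M=\ell_2(\omega_1,\A)$}\label{sec:standard}

In this section the code is constant, so we identify $S$ with $\N$.

\begin{teo}\label{teo:standard}
Suppose that $\A$ is not of compact type. Then there is an exact sequence of
Hilbert $\A$-modules and operators
$$
0\to\ell_2(\A)\to\E\xrightarrow{\,Q\,}\ell_2(\omega_1,\A)\to0
$$
in which $Q$ has no bounded linear right inverse. In particular, $\ker Q$ is
not complemented in $\E$ even as a Banach subspace.
\end{teo}

\begin{proof}
Take $a\notin\J$. By Lemmas \ref{lem:humps} and \ref{lem:states}, there are
$\delta>0$, pairwise orthogonal positive contractions $g_n$ and states
$\f_n$ with $|\f_n(g_na)|>\delta$ for all $n$. For
$x=(x(\a))_{\a<\omega_1}\in\ell_2(\omega_1,\A)$ put
$$
t_{\a,n}(x)=g_nx(\a).
$$
Since every finite sum of distinct $g_n^2$ is at most $1$, this is a
countably supported Bessel system. Let $\E$ be the corresponding twisted
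extension. Suppose that $x\mapsto(x,(\tau_s(x))_s)$ is a bounded linear
right inverse of $Q$.

Let $x_\a$ have $a$ at the place $\a$ and zeros elsewhere. For scalars
$\lambda_\a$, finitely many of them non-zero,
$$
\Big\|\sum_\a\lambda_\a x_\a\Big\|
=\|a\|\Big(\sum_\a|\lambda_\a|^2\Big)^{1/2}.
$$
Hence a bounded linear functional on $\ell_2(\omega_1,\A)$ vanishes on all
but countably many $x_\a$. There are only countably many functionals
$\f_n\circ\tau_s$. So there is $\a$ with $\f_n(\tau_s(x_\a))=0$ for all $n$
and $s$.

The places $s_n=e_{\a+1}(\a,n)$ are pairwise distinct, and the entry of
$V_{\a+1}x_\a$ at $s_n$ is $g_na$. Therefore
$$
\|\tau_{s_n}(x_\a)-(V_{\a+1}x_\a)_{s_n}\|\ge|\f_n(g_na)|>\delta
$$
for all $n$. This contradicts (\ref{eq:test}).
\end{proof}

The same construction answers the question of \cite[Remark 2.10]{BL} in the
negative.

\begin{ex}\label{ex:ordinal}
The algebra $\A=C_0[0,\omega_1)$ is not projective over itself. Indeed, let
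$\chi_{\a,n}$ be the indicator function of the isolated point $\omega\a+n$,
and put $t_{\a,n}(x)=\chi_{\a,n}x$. This Bessel system is countably
supported, since each $x\in\A$ vanishes beyond a countable ordinal.

Suppose that the twisted extension splits. Then each $\tau_s$ is a
multiplier of $\A$, that is, multiplication by a bounded continuous function
on $[0,\omega_1)$. Such functions are eventually constant, so there is $\a$
for which all $\tau_s$ are constant on $[\omega\a,\omega_1)$. Let $x$ be the
indicator function of the compact open interval
$(\omega\a,\omega\a+\omega]$. The entry of $V_{\a+1}x$ at
$s_n=e_{\a+1}(\a,n)$ is $\chi_{\a,n}$, while $\tau_{s_n}(x)$ is a scalar
multiple of $x$. The distance between them is at least $1/2$ for every $n$,
contrary to (\ref{eq:test}).
\end{ex}

\section{The general case}\label{sec:general}

The proof of Theorem \ref{teo:standard} used the orthogonality of the
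elements $x_\a$. For a general module we have only a Bessel system of
functionals, and the code must be adapted to the module. This is done in
Lemmas \ref{lem:bessel} and \ref{lem:coding}. We first deduce the theorems
from Lemma \ref{lem:bessel}.

\begin{proof}[Proof of Theorem \ref{teo:main}]
The implication 1)$\Rightarrow$2) is contained in
Theorem \ref{teo:countable}. A surjective operator splits if and only if its
kernel is a topological direct summand. So Lemma \ref{lem:pullback} gives
2)$\Rightarrow$3)$\Rightarrow$4). The implication 4)$\Rightarrow$5) is
trivial.

Assume 5), and let $F:\M\to\ell_2(\omega_1,\A)$ be a surjective operator,
with $\M$ projective and $\|F\|\le1$. By (\ref{eq:paschke}), the coordinates
$t_\a(x)=F(x)(\a)$ form a countably supported Bessel system. Each $t_\a$
maps $\M$ onto $\A$. By part 1) of Lemma \ref{lem:bessel}, this is possible
only if $\A=\J$.
\end{proof}

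\begin{proof}[Proof of Theorem \ref{teo:class}]
In each of the cases (a)--(c) the algebra is separably representable. We go
around the following circle.

\medskip\noindent
\fbox{1} $\M$ is projective.

\begin{quote}
Part 2) of Lemma \ref{lem:bessel} gives:
\end{quote}

\noindent
\fbox{2} $\M$ is projective, and in each Bessel system on $\M$ all but
countably many members take values in $\J$.

\begin{quote}
In case (a), let $\{z_i\}$ be a frame, scaled so that $c'=1$. Then
$t_i=\<z_i,\cdot\>$ is a Bessel system. If $t_i$ takes values in $\J$, then
$\<z_i,z_i\>\in\J$ and $z_i\in\M\J$. Let $\M_0$ be generated by the
countably many remaining $z_i$. The closure $\cL$ of $\M_0+\M\J$ contains
all $z_i$.

Let $\pi$ be irreducible and let $\xi\in H_\pi$ be a unit vector. The frame
inequalities give
$$
c\|\eta\|^2\le\sum_i\|\hat z_i^*\eta\|^2\le\|\eta\|^2
$$
for the vectors $\eta=x\otimes\xi$, $x\in\M$. These form a dense subspace of
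$\M_\pi$, so the inequalities hold for all $\eta\in\M_\pi$. In particular,
$\eta\perp\cL_\pi$ implies $\eta=0$. By Lemma \ref{lem:irred}, $\cL=\M$.

\smallskip
In case (b), let $\M\subset\ell_2(\Gamma,\A)$. The coordinate functionals
form a Bessel system. So there is a countable $\Gamma_0\subset\Gamma$ such
that all coordinates outside $\Gamma_0$ of all elements of $\M$ lie in $\J$.
Let $p$ be the projection onto $\ell_2(\Gamma_0,\A)$ and let $(u_\lambda)$
be an approximate unit of $\J$. For $y\in\M$ we have
$(1-p)y\in\ell_2(\Gamma,\J)$, whence
$$
\operatorname{dist}(y,\M\J)\le\limsup_\lambda\|y-yu_\lambda\|\le\|py\|.
$$
Since $p\M$ is separable, there are $x_1,x_2,\ldots\in\M$ with $\{px_k\}$
dense in $p\M$. Let $\M_0$ be generated by them. Applying the estimate to
$y=x-x_k$, we see that $\M_0+\M\J$ is dense in $\M$.

\smallskip
In case (c), let $\pi$ be irreducible with $\pi(\J)=0$. We claim that
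$\M_\pi$ is separable. Otherwise it contains an orthonormal family
$(\eta_\a)_{\a<\omega_1}$. Fix a unit vector $\xi\in H_\pi$ and define
$\rho_\a(x)\in\bK(H_\pi)=\pi(\A)$ by
$$
\rho_\a(x)h=\<\eta_\a,\hat xh\>\,\xi,\qquad h\in H_\pi.
$$
Each $\rho_\a$ is a non-zero module map. For a finite set $F$ we have
$\sum_{\a\in F}\rho_\a(x)^*\rho_\a(x)=\hat x^*R_F\hat x$, where $R_F$ is the
projection onto the span of $\{\eta_\a:\a\in F\}$. These sums converge in
norm, because $\hat x^*\hat x\in\pi(\A)$ and hence $\hat x$ is compact.

Thus $\rho=(\rho_\a)$ is a bounded module map from $\M$ to
$\ell_2(\omega_1,\pi(\A))$. The latter is the quotient of
$\ell_2(\omega_1,\A)$ by $\ell_2(\omega_1,\ker\pi)$
\cite[Proposition 3.25]{RW}. By Lemma \ref{lem:pullback}, $\rho$ lifts to an
operator $t=(t_\a):\M\to\ell_2(\omega_1,\A)$. The maps $t_\a/\|t\|$ form a
Bessel system. None of them takes values in $\J$, since
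$\pi t_\a=\rho_\a\ne0$. This contradicts statement 2 and proves the claim.

As the spectrum is countable, there is a countably generated submodule
$\M_0$ with $(\M_0)_\pi=\M_\pi$ for all irreducible $\pi$ vanishing on $\J$.
For the other irreducible $\pi$, the restriction $\pi|_\J$ is
non-degenerate, and so $(\M\J)_\pi=\M_\pi$. By Lemma \ref{lem:irred},
$\M_0+\M\J$ is dense in $\M$.

\smallskip
In all three cases we have proved:
\end{quote}

\noindent
\fbox{3} There is a countably generated closed submodule $\M_0$ such that
$\M_0+\M\J$ is dense in $\M$.

\begin{quote}
Theorem \ref{teo:magajna}, applied over $\J$, gives
$\M\J=\M_0\J\oplus\M_1$. Here $\M_1=\M_1\J$, so $\M_1$ is an $\A$-submodule.
For $y\in\M_1$ and $x\in\M_0$, the element $\<y,x\>$ lies in $\J$, and
$\<y,x\>j=\<y,xj\>=0$ for all $j\in\J$. Hence $\M_1\perp\M_0$. The closed
submodule $\M_0\oplus\M_1$ contains $\M_0+\M\J$, and therefore:
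\end{quote}

\noindent
\fbox{4} $\M=\M_0\oplus\M_1$, where $\M_0$ is countably generated and
$\M_1=\M_1\J$.

\begin{quote}
Both summands are projective by Theorem \ref{teo:countable}, and a sum of
two projective modules is projective. We return to:
\end{quote}

\noindent
\fbox{1} $\M$ is projective.
\end{proof}

\begin{lem}\label{lem:bessel}
Let $(t_\a)_{\a<\omega_1}$ be a Bessel system on $\M$. Then $\M$ is not
projective in each of the following cases:
\begin{enumerate}[\rm 1)]
\item the system is countably supported, and some $a\in\A\setminus\J$
belongs to the range of every $t_\a$;
\item $\A$ is separably representable, and no $t_\a$ has its range inside
$\J$.
\end{enumerate}
\end{lem}

\begin{proof}
In case 2) the system is countably supported as well, because $\A$ has a
faithful state. In both cases, Lemma \ref{lem:humps} and a rescaling give,
for each $\a$, an element $x_\a\in\M$ and pairwise orthogonal positive
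contractions $g_{\a,1},g_{\a,2},\dots$ such that
$\|g_{\a,n}t_\a(x_\a)\|\ge12$ for all $n$. In case 1) we can choose
$t_\a(x_\a)$ and $g_{\a,n}$ independent of $\a$.

By Lemma \ref{lem:states}, there are states $\f_{\a,n}$ with
$|\f_{\a,n}(g_{\a,n}t_\a(x_\a))|>4$, and in both cases they can be taken
from one countable set. The maps $t_{\a,n}(x)=g_{\a,n}t_\a(x)$ form a
countably supported Bessel system. It remains to apply
Lemma \ref{lem:coding}.
\end{proof}

\begin{lem}\label{lem:coding}
Let $\Theta=(t_{\a,n})_{(\a,n)\in I}$ be a countably supported Bessel system
on $\M$. Suppose that there are elements $x_\a\in\M$, a countable set $\Phi$
of states, and states $\f_{\a,n}\in\Phi$ such that
$$
|\f_{\a,n}(t_{\a,n}(x_\a))|>4,\qquad(\a,n)\in I.
$$
Then, for a suitable code $\kappa$, the surjection
$Q:\E(\Theta,\kappa)\to\M$ does not split.
\end{lem}

\begin{proof}
We choose the code so that, given a splitting, the place of the $n$-th hump
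of $x_\a$ determines the place of the next one.

\smallskip
\emph{Step 1: the code.} For $\f\in\Phi$, let $H_\f$ be the Hilbert space
obtained from $\M$ and the form $\f(\<\cdot,\cdot\>)$. Write $[x]_\f$ for
the image of $x$ in $H_\f$. In $H=\bigoplus_{\f\in\Phi}H_\f$ consider the
vectors
$$
v_{\a,n}=[x_\a]_{\f_{\a,n}}.
$$
For $\g<\omega_1$, let $K_\g$ be the closed linear span of
$\{v_{\a,n}:(\a,n)\in I_\g\}$ and let $P_\g$ be the orthogonal projection
onto it. Fix a dense sequence $(u_{\g,m})_{m\in\N}$ in the separable space
$K_\g$. The union $K=\bigcup_\g K_\g$ is a closed subspace of $H$, since
every sequence in $K$ lies in one $K_\g$.

For each $\a<\omega_1$ make the following choices.
\begin{enumerate}[1)]
\item Choose $\b(\a)>\a$ such that $I_{\b(\a)}$ contains the support of
$x_\a$, and put $l(\a,n)=e_{\b(\a)}(\a,n)$.
\item Choose a surjection $j\mapsto\g(\a,j)$ of $\N$ onto
$\{\g:\g\le\a\}$.
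\item For all $n,j\in\N$ choose $m(\a,n,j)\in\N$ such that
$$
\|P_{\g(\a,j)}v_{\a,n}-u_{\g(\a,j),\,m(\a,n,j)}\|<1/n.
$$
\end{enumerate}
Define
$$
\kappa(\a,n)=\bigl(\f_{\a,n+1},\ l(\a,n+1),\
m(\a,n+1,1),\dots,m(\a,n+1,n)\bigr).
$$
This code takes values in the countable set
$\Sigma=\bigcup_n(\Phi\times\N^{n+1})$.

\smallskip
\emph{Step 2: a splitting sees only a separable part of $K$.} Suppose that
an operator $x\mapsto(x,(\tau_s(x))_{s\in S})$ of norm $C$ splits $Q$. By
(\ref{eq:equiv}) and (\ref{eq:paschke}), for all $s\in S$ and $\f\in\Phi$,
$$
|\f(\tau_s(x))|^2\le\f(\tau_s(x)^*\tau_s(x))\le C^2\f(\<x,x\>).
$$
So there is a linear functional $\Lambda_{s,\f}$ on $H$, of norm at most
$C$, which vanishes on the summands other than $H_\f$ and satisfies
$\Lambda_{s,\f}([x]_\f)=\f(\tau_s(x))$. Its restriction to $K$ is
represented by a vector of $K$. There are only countably many pairs
$(s,\f)$, so all these vectors lie in a single $K_\g$. Fix this $\g$. Then
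\begin{equation}\label{eq:factor}
\Lambda_{s,\f}(v)=\Lambda_{s,\f}(P_\g v),\qquad
v\in K,\ s\in S,\ \f\in\Phi.
\end{equation}

\smallskip
\emph{Step 3: the splitting recognizes the code.} Fix $\a$. Since
$e_{\b(\a)}$ is injective, the numbers $l(\a,n)$, $n\in\N$, are distinct.
For the same reason, the entry of $V_{\b(\a)}x_\a$ at the place
$(k,l(\a,n))$ equals $t_{\a,n}(x_\a)$ if $k=\kappa(\a,n)$, and equals zero
for all other $k\in\Sigma$. Apply (\ref{eq:test}) with $\delta=1$. We obtain
a number $N(\a)$ such that, for all $n\ge N(\a)$ and $k\in\Sigma$,
\begin{equation}\label{eq:recognize}
\bigl|\Lambda_{(k,l(\a,n)),\,\f_{\a,n}}(v_{\a,n})\bigr|\
\begin{cases}
>3,&\text{if }k=\kappa(\a,n),\\
<1,&\text{if }k\ne\kappa(\a,n).
\end{cases}
\end{equation}

\smallskip
\emph{Step 4: two sequences of codes merge.} For each $\a\ge\g$ there is $j$
with $\g(\a,j)=\g$. Pass to an uncountable set of ordinals $\a\ge\g$ on
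which this $j$ and $N(\a)$ are both constant. Take an integer
$N\ge\max\{j,N(\a),C\}$. As $\Sigma$ is countable, our set contains
$\a\ne\a'$ with $\kappa(\a,N)=\kappa(\a',N)$.

We show by induction that $\kappa(\a,n)=\kappa(\a',n)$ for all $n\ge N$.
Suppose this holds for some $n\ge N$. By the definition of $\kappa$, and
because $j\le n$,
$$
\f_{\a,n+1}=\f_{\a',n+1}=:\f,\qquad l(\a,n+1)=l(\a',n+1)=:l,
$$
$$
m(\a,n+1,j)=m(\a',n+1,j).
$$
The last equality gives $\|P_\g v_{\a,n+1}-P_\g v_{\a',n+1}\|<2/(n+1)$. Put
$s=(\kappa(\a,n+1),l)$. By (\ref{eq:factor}), and by (\ref{eq:recognize})
for $\a$,
$$
|\Lambda_{s,\f}(v_{\a',n+1})|\ge
|\Lambda_{s,\f}(v_{\a,n+1})|-\frac{2C}{n+1}>3-2=1.
$$
Now (\ref{eq:recognize}) for $\a'$ forces
$\kappa(\a',n+1)=\kappa(\a,n+1)$. This completes the induction.

In particular, $l(\a,n)=l(\a',n)$ for all $n>N$. Take
$\b>\max\{\b(\a),\b(\a')\}$. By Lemma \ref{lem:coherent}, for all but
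finitely many $n$,
$$
e_\b(\a,n)=l(\a,n)=l(\a',n)=e_\b(\a',n).
$$
This contradicts the injectivity of $e_\b$.
\end{proof}

\end{document}
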